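\documentclass[aps,nofootinbib,notitlepage,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Test of Quantum Gravity in the Precession of Composite Nuclear Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, the Generalized Uncertainty Principle (GUP) is applied to the nucleons inside a moving nucleus. It is shown that for nuclear spin $I\geq1$ the Larmor line splits, by an amount set by the internal kinetic energy and independent of the magnetic field. For deuterons in a storage ring, the splitting makes the in-plane polarization vanish periodically. In the non-relativistic GUP model, the published polarization lifetime at COSY then gives $|\alpha_0|<3\times10^{-5}$ and $|\beta_0|<10^{14}$ for the linear and quadratic parameters. The first bound is twelve orders of magnitude below the projected reach of the proposed ${}^{129}$Xe magnetometer, and excludes a Planck-scale linear GUP for nucleons. The second improves the best laboratory bound for single particles by about sixteen orders. Published ${}^{21}$Ne magnetometer data provide an independent check.
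\end{abstract}

\maketitle

\section{Introduction}

Many approaches to quantum gravity (QG) suggest a minimum length. At low energies this is commonly modelled by the Generalized Uncertainty Principle (GUP). The linear and quadratic model of Ref.~\cite{ADV} is used here, in the representation adopted by Fridman, Maldaner, Porat and Das \cite{Fridman},
\begin{equation}
\label{rep}
x_i=x_{0i}~,\qquad p_i=p_{0i}\,(1-\alpha\,p_0+2\,\beta\,p_0^2)~,\qquad [x_{0i},p_{0j}]=i\,\delta_{ij}~.
\end{equation}
Here $\hbar=c=1$, $\alpha=\alpha_0/M_P$, $\beta=\beta_0/M_P^2$ and $M_P=1.221\times10^{19}$~GeV. For $\beta=\alpha^2$, Eq.~(\ref{rep}) reproduces the commutator of Ref.~\cite{ADV}. Otherwise it is taken as the definition of $\beta$.

Building on Ref.~\cite{BossoDas}, Refs.~\cite{Fridman,Maldaner} predict a fractional shift $-\alpha\langle p\rangle+\beta\langle p^2\rangle$ of the Larmor frequency of ${}^{129}$Xe. They project a sensitivity of $\alpha_0\sim10^{8}$ for a future optical magnetometer. A recent proposal based on the propagation of light would reach $\alpha_0\sim10^9$ \cite{Wang}. For the quadratic model, the review \cite{Review} identifies $\beta_0<10^{30}$, from hydrogen \cite{Gomes}, as the strongest bound once composite bodies are treated properly. Mechanical oscillators give smaller numbers, such as $5.2\times10^6$ \cite{Bushev}, but these refer to a centre-of-mass parameter which is suppressed by the square of the number of constituents \cite{AC,Review}. Cosmic rays constrain modified proton dispersion relations far more strongly than any laboratory test \cite{Maccione}. They do so by assuming a relativistic extension valid up to $10^{20}$~eV, which Eq.~(\ref{rep}) does not specify.

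In Ref.~\cite{Fridman} the GUP also modifies the field-free nuclear Hamiltonian, but that term is set aside as independent of the spin. It is shown below that this holds for $I=1/2$ and fails for $I\geq1$. The resulting splitting corrects an energy of order MeV, whereas the Zeeman energy in the xenon proposal is about $10^{-13}$~eV. Existing data then give
\begin{equation}
\label{main}
|\alpha_0|<3\times10^{-5}~,\qquad |\beta_0|<10^{14}
\end{equation}
for nucleons. The first bound holds for $\beta_0=0$ or $\beta_0=\alpha_0^2$, and the second for $\alpha_0=0$.

Several ingredients are known. The usual GUP Hamiltonian violates Galilean invariance \cite{Galilei}, and was matched to Lorentz-violating coefficients in Ref.~\cite{Gomes}. Nuclear momentum quadrupoles underlie clock-comparison tests \cite{KL}, which were applied to QG-induced preferred frames in Ref.~\cite{SUV}. The internal momentum of the deuteron has been exploited in deuterium spectroscopy \cite{KV,Vargas,Nanda}, and storage-ring tests of Lorentz symmetry were discussed in Ref.~\cite{Noordmans}. The conversion of vector into tensor polarization in a ring was studied by Baryshevsky and by Silenko in connection with polarizabilities \cite{Tensor}. The new elements here are the GUP splitting of a moving nucleus, and the use of the polarization lifetime to bound it.

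Section~\ref{sec:exp} collects the experimental inputs, and Section~\ref{sec:larmor} derives the splitting. Thermal gases are treated in Section~\ref{sec:thermal}. Stored beams, which give Eq.~(\ref{main}), are treated in Section~\ref{sec:beam}. The results and their limitations are summarized in Section~\ref{sec:conc}.

\section{The Experiments}
\label{sec:exp}

The first experiment is the optical ${}^{21}$Ne--Rb--K comagnetometer of Ref.~\cite{Smiciklas}. It constrains a neutron Hamiltonian $-c_{ij}\,q_iq_j/m$, where $\mathbf q$ is the neutron momentum inside the nucleus and $m=0.939$~GeV. In equatorial coordinates,
\begin{equation}
\label{nedata}
c_{XX}-c_{YY}=(1.4\pm1.7)\times10^{-29}~,\qquad c_{XY}+c_{YX}=-(1.2\pm1.4)\times10^{-29}~.
\end{equation}
These values assume a single $d_{3/2}$ valence neutron with kinetic energy $5$~MeV.

The second is the JEDI programme at the COSY storage ring \cite{Eversmann,Guidoboni,Cooling,Karanth}. Deuterons of momentum $970$~MeV circulate at $f_{\rm rev}=750.6$~kHz. They start with a vertical vector polarization $\mathcal P\approx0.5$. Their tensor polarization, below $0.02$ in Ref.~\cite{Eversmann}, is neglected. An rf solenoid turns the polarization into the ring plane in at most $3$~s. The spins then precess relative to the momentum at $\Omega=2\pi\nu_sf_{\rm rev}$, with $|\Omega|=7.6\times10^5\,{\rm s}^{-1}$. The measured spin tune $|\nu_s|=0.160975$ \cite{Eversmann} agrees with the standard value $\gamma|G|=0.16098$, where $G$ is the magnetic anomaly.

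The in-plane polarization is inferred from the oscillating up-down asymmetry in deuteron-carbon scattering. Let $R(t)$ be its amplitude divided by $\mathcal P$, with $t=0$ at the end of the rotation. The reported behaviour is a $90^\circ$ rotation of the polarization, followed by a slow decay with a half-life above $1000$~s \cite{Guidoboni,Cooling}. This is condensed into three conservative inputs:
\begin{enumerate}
\item[(i)] The stored vertical polarization is steady and exceeds $0.4$. The observed precession frequency equals its standard value to one part in $10^3$.
\item[(ii)] $R(t)\geq0.85$ for $0\leq t\leq60$~s.
\item[(iii)] $R(t)\geq0.42$ for $0\leq t\leq800$~s.
\end{enumerate}
One assumption is made about the polarimeter. Its tensor and vector analysing powers define $\tan\delta=T_{21}/iT_{11}$, and $|\tan\delta|\leq1/3$ is assumed. Reading the asymmetry as a vector polarization, as the experiments do, corresponds to $\delta=0$.

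\section{Larmor Frequency and GUP in a Composite Nucleus}
\label{sec:larmor}

Consider $A$ nucleons with the standard GUP Hamiltonian $\sum_n\mathbf p_n^2/2m+V$ \cite{Review}. The interaction $V$ is left undeformed, so it is invariant under Galilean transformations and parity. Denoting the canonical momenta by $\mathbf k_n$, Eq.~(\ref{rep}) adds to the ordinary Hamiltonian the term
\begin{equation}
\label{dH}
\delta H=\sum_n\left(-\frac{\alpha}{m}\,|\mathbf k_n|^3+\frac{\lambda}{2m}\,|\mathbf k_n|^4\right)~,\qquad\lambda=\alpha^2+4\beta~,
\end{equation}
up to higher orders in $1/M_P$. Write $\mathbf k_n=\mathbf K+\mathbf q_n$, where $\mathbf K$ is the total momentum per nucleon and $\sum_n\mathbf q_n=0$. The unperturbed internal states $|I,M\rangle$ do not depend on $\mathbf K$. To first order, the spin Hamiltonian is the restriction of $\delta H$ to this multiplet.

Expand each term of Eq.~(\ref{dH}) as $\sum_\ell t_\ell(K,q)\,P_\ell(\mu)$, with $\mu=\hat{\mathbf K}\cdot\hat{\mathbf q}$. Odd $\ell$ do not contribute, by parity, and $\ell>2I$ do not contribute, by the Wigner-Eckart theorem. For $I=1/2$ only the spin-independent term $\ell=0$ remains, so ${}^{129}$Xe is insensitive to Eq.~(\ref{dH}). For $I=1$ or $3/2$ the term $\ell=2$ survives. Up to a constant, it equals
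\begin{equation}
\label{Hspin}
H_{QG}=\kappa\,(\mathbf I\cdot\hat{\mathbf K})^2~,\qquad
\kappa=\frac{3}{I(2I-1)}\,\Big\langle I,I\Big|\sum_nt_2(K,q_n)\,P_2(\mu_n)\Big|I,I\Big\rangle~,
\end{equation}
where the state is quantized along $\mathbf K$.

The coefficient $t_2$ can be found exactly. In $|\mathbf K+\mathbf q|^4$, the only term containing $P_2$ is $4K^2q^2\mu^2$, which contributes $\frac83K^2q^2$. For $|\mathbf K+\mathbf q|^3$, the substitution $s=|\mathbf K+\mathbf q|$ makes the projection a polynomial integral,
\begin{equation}
\label{F}
F(K,q)=\frac{5}{2Kq}\int_{|K-q|}^{K+q}s^4\,P_2\!\left(\frac{s^2-K^2-q^2}{2Kq}\right){\rm d}s
=q_<^2\,q_>\,h\!\left(\frac{q_<}{q_>}\right)~,\qquad h(x)=1-\frac{2x^2}{7}+\frac{x^4}{21}~,
\end{equation}
where $q_<=\min(K,q)$ and $q_>=\max(K,q)$. Therefore
\begin{equation}
\label{t2}
t_2(K,q)=-\frac{\alpha}{m}\,F(K,q)+\frac{4\lambda}{3m}\,K^2q^2~.
\end{equation}
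On $[0,1]$, the function $h$ decreases from $1$ to $16/21$, while $x\,h(x)$ increases. Hence $f(q)\equiv F(K,q)/q^2$ is positive and decreasing in $q$, with $f(K)=16K/21$.

Eq.~(\ref{Hspin}) makes the Zeeman levels unequally spaced, and so splits the Larmor line. It contains no factor of the magnetic field. For accelerated motion it holds with the instantaneous kinetic momentum $\mathbf K(t)$, since the orbital and Zeeman frequencies are below $10^{-13}$ of the nuclear excitation energies considered here. The correction to the magnetic moment studied in Ref.~\cite{Fridman} is linear in $\mathbf I$. It changes the ordinary precession rate and does not affect the splitting.

The momentum $\mathbf K$ refers to the frame in which Eq.~(\ref{rep}) holds. Ref.~\cite{Fridman} uses the laboratory frame. The rest frame of the cosmic microwave background (CMB) is another natural choice.

\section{Thermal Distribution of Velocities}
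\label{sec:thermal}

In a gas $\mathbf K=m\mathbf v$ is much smaller than $q$, so Eq.~(\ref{F}) reduces to $F\simeq K^2q$. For a single valence orbital the radial and angular averages factorize. Since $K^2q^2P_2=\frac32(K_iK_j-\frac13K^2\delta_{ij})\,q_iq_j$, the term $t_2P_2$ is then equivalent to $-c_{ij}\,q_iq_j/m$, with
\begin{equation}
\label{cij}
c_{ij}=\left(\frac{3\,\alpha}{2\,\bar q}-2\,\lambda\right)m^2\left(v_iv_j-\tfrac13v^2\delta_{ij}\right)~,\qquad\bar q=\frac{\langle q^2\rangle}{\langle q\rangle}~.
\end{equation}
A Maxwell-Boltzmann distribution with drift $\mathbf v_0$ has $\langle v_iv_j\rangle=v_{0i}v_{0j}+\delta_{ij}k_BT/(Am)$. The temperature drops out of the average of Eq.~(\ref{cij}), and only the drift remains.

Suppose, in this section only, that Eq.~(\ref{rep}) holds in the CMB frame. The Sun moves through that frame with an equatorial velocity component of $367$~km/s \cite{Planck}, and the Earth's motion changes this by less than $31$~km/s. Any time average therefore obeys $|\overline{(v_{0X}+iv_{0Y})^2}|>1.2\times10^{-6}$. The combination $c_{XX}-c_{YY}+i(c_{XY}+c_{YX})$ is proportional to this average, and Eq.~(\ref{nedata}) bounds its modulus by $6\times10^{-29}$ at about $95\%$ confidence.

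An oscillator $d$ orbital has $\bar q=1.04\sqrt{\langle q^2\rangle}$, which is $0.10$~GeV at a kinetic energy of $5$~MeV. Eq.~(\ref{cij}) then gives $|1.3\times10^{-24}\,\alpha_0-5.7\times10^{-44}\,\beta_0|\lesssim6\times10^{-29}$. Taking one parameter at a time,
\begin{equation}
\label{nebound}
|\alpha_0|\lesssim5\times10^{-5}~,\qquad|\beta_0|\lesssim10^{15}~.
\end{equation}
These are order-of-magnitude estimates, because many-body effects change the momentum quadrupole of ${}^{21}$Ne substantially \cite{Brown}. They also depend on the choice of frame. Both weaknesses are avoided by using a two-body nucleus which moves much faster than the Earth.

\section{Non-Thermal Distribution of Velocities}
\label{sec:beam}

At COSY, $K=0.485$~GeV. Changing from the laboratory frame to the CMB frame alters $\mathbf K$ by only $0.24\%$. The results of this section hold in both frames, and in any frame moving no faster relative to the laboratory, such as that of the Sun or the Galaxy.

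\subsection{Splitting of the Deuteron Levels}

The deuteron wave function is $\psi_M(\mathbf q)=(4\pi)^{-1/2}[u(q)-w(q)S_{12}(\hat{\mathbf q})/\sqrt8]\,\chi_M$, where $S_{12}$ is the tensor operator and $\int_0^\infty q^2(u^2+w^2)\,{\rm d}q=1$. In the spin triplet $S_{12}^2=8-2S_{12}$ and $\chi_1^\dagger S_{12}\chi_1=2P_2$. It follows that
\begin{equation}
|\psi_1|^2=\frac{1}{4\pi}\left[u^2+w^2-g\,P_2(\mu)\right]~,\qquad g=\sqrt2\,u\,w+\tfrac12w^2~.
\end{equation}
The two nucleons contribute equally, and $P_2^2$ averages to $1/5$. Eq.~(\ref{Hspin}) thus gives $\kappa=-\frac65\int_0^\infty q^2g\,t_2\,{\rm d}q$, that is
\begin{equation}
\label{kappa}
\kappa=\frac{6\,\alpha}{5\,m}\,J-\frac{8\,\lambda}{5\,m}\,K^2\,G_2~,\qquad
G_2=\int_0^\infty q^4g\,{\rm d}q~,\qquad J=\int_0^\infty q^4g\,f\,{\rm d}q~.
\end{equation}

Only lower bounds on $G_2$ and $J$ are needed. They can be obtained by hand for the exactly solvable tensor interaction of Ref.~\cite{Yamaguchi}, which is fitted to the binding energy, the quadrupole moment and low-energy scattering. Its wave function is
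\begin{equation}
\label{yam}
u=\frac{N}{(q^2+a^2)(q^2+b^2)}~,\qquad w=\frac{N\,\xi\,q^2}{(q^2+a^2)(q^2+d^2)^2}~,
\end{equation}
with $a=45.7$~MeV, $b=5.759\,a$, $d=6.771\,a$ and $\xi=1.784$. The normalization is
\begin{equation}
N^{-2}=\frac{\pi}{4\,a\,b\,(a+b)^3}+\frac{\pi\,\xi^2\,(5a+d)}{32\,d\,(a+d)^5}=4.61\times10^{-4}\,a^{-5}~.
\end{equation}
Here $g>0$ everywhere. Using $b<d$, and $q^4/(q^2+a^2)^2\geq16/25$ for $q\geq2a$, one finds
\begin{equation}
\int_0^Kq^4g\,{\rm d}q\geq\frac{16\sqrt2}{25}\,\xi N^2\int_{2a}^K\frac{q^2\,{\rm d}q}{(q^2+d^2)^3}
=\frac{2\sqrt2\,\xi N^2}{25\,d^3}\Big[\theta-\tfrac14\sin4\theta\Big]_{0.287}^{1.003}=1.60\,a^2~,
\end{equation}
where $\theta=\arctan(q/d)$. This equals $3.3\times10^{-3}\,{\rm GeV}^2$. Since $f\geq16K/21$ on the same range, $J>1.2\times10^{-3}\,{\rm GeV}^3$. Rounding down, the values adopted are
\begin{equation}
\label{me}
G_2\geq3\times10^{-3}\,{\rm GeV}^2~,\qquad J\geq10^{-3}\,{\rm GeV}^3~.
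\end{equation}

Eq.~(\ref{me}) has been derived for Eq.~(\ref{yam}), which has no repulsive core. The following consistency check indicates that a core does not change it. The rank-2 moment used in deuterium spectroscopy is $7.8\times10^{-3}\,{\rm GeV}^2$ \cite{Vargas,Nanda}. Read conservatively as $2G_2$, it gives $G_2=3.9\times10^{-3}\,{\rm GeV}^2$. A core makes $g$ negative above some momentum $q_*$. If this is the only sign change, then $[f(q)-f(q_*)]\,g(q)\geq0$ for all $q$, and so $J\geq f(q_*)\,G_2$. For any $q_*\leq0.8$~GeV one has $f(q_*)\geq0.26$~GeV, and again $J\geq10^{-3}\,{\rm GeV}^3$.

Inserting the constants in Eq.~(\ref{kappa}) gives
\begin{equation}
\label{kappanum}
\kappa=\left[159\,\alpha_0\,\frac{J}{10^{-3}\,{\rm GeV}^3}-4.9\times10^{-17}\left(\beta_0+\frac{\alpha_0^2}{4}\right)\frac{G_2}{3\times10^{-3}\,{\rm GeV}^2}\right]{\rm s}^{-1}~.
\end{equation}

\subsection{Beats of the In-Plane Polarization}

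Let $z$ be the vertical axis. The bound on $\kappa$ is obtained in three steps, each of which excludes a range of values.

\emph{Large splittings.} In this step the ring is idealized as uniform. In axes which follow the momentum, $H=\Omega I_z+\kappa I_x^2$. The state $M=0$ has energy $\kappa$. The states $M=\pm1$ mix, with energies $\kappa/2\pm\Lambda$, where $\Lambda=\sqrt{\Omega^2+\kappa^2/4}$. The up-down asymmetry connects only $M=0$ to $M=\pm1$, so it oscillates at the two frequencies
\begin{equation}
\label{lines}
\omega_\pm=\Lambda\pm|\kappa|/2~,\qquad\omega_+\omega_-=\Omega^2~.
\end{equation}
Every eigenstate has $|\langle I_z\rangle|\leq|\Omega|/\Lambda$. A steady vertical polarization above $0.4$ therefore requires $\omega_+<4.8\,|\Omega|$. Sampling once per turn first aliases a frequency onto $|\Omega|$ at $5.2\,|\Omega|$, so the observed frequency is $\omega_+$ or $\omega_-$ itself. By input (i), one of them is within $10^{-3}$ of $|\Omega|$. Eq.~(\ref{lines}) then gives $|\kappa|<1.6\times10^3\,{\rm s}^{-1}$.

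\emph{Intermediate splittings.} Now follow one particle in a planar ring of arbitrary layout, in the frame which undoes its ordinary spin precession. In this frame the momentum has an azimuth $\phi(t)$, and Eq.~(\ref{Hspin}) reads
\begin{equation}
H=\kappa\left(1-\tfrac12I_z^2\right)+\tfrac{\kappa}{2}\,X(t)~,\qquad X=e^{-2i\phi}\,|1\rangle\langle-1|+{\rm h.c.}
\end{equation}
The coherences $\zeta_\pm=\langle\pm1|\rho|0\rangle$ of the density matrix $\rho$ form a two-component vector, which evolves exactly as
\begin{equation}
\label{evol}
\zeta(t)=e^{i\kappa t/2}\,W(t)\,\zeta(0)~,\qquad i\,\dot W=\tfrac{\kappa}{2}\,X\,W~,\qquad W(0)=1~.
\end{equation}

The matrix $W$ stays close to unity. With $Y(t)=\int_0^tX\,{\rm d}t'$, an integration by parts gives $W-1=-\frac{i\kappa}{2}\big(YW-\int_0^tY\dot W\,{\rm d}t'\big)$. Hence
\begin{equation}
\label{Wbound}
\|W-1\|\leq\frac{|\kappa|\,\tau}{2}\left(1+\frac{|\kappa|\,t}{2}\right)~,\qquad\tau=\sup_{t'\leq t}\left|\int_0^{t'}e^{2i\phi}\,{\rm d}t''\right|~.
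\end{equation}
The angle $\phi$ changes by $2\pi\nu_s$ per turn. Summing the geometric series over turns gives $\tau\leq(1+1/|\sin2\pi\nu_s|)/f_{\rm rev}=2.9\,\mu$s. If the precession rate also wanders by up to $10^{-4}|\Omega|$, a further integration by parts multiplies this by at most $1+2\times10^{-4}|\Omega|t$. For $|\kappa|<1.6\times10^3\,{\rm s}^{-1}$ and $|\kappa|t\leq3.8$, one then has $\|W-1\|<0.01$.

Orbit angles, the tilt of the spin axis, the momentum spread and the choice of frame perturb $H$ at the level of parts per thousand. Allow them a total norm of $0.01|\kappa|$. They then change the evolution operator by at most $0.038$ over the same time.

Whatever unitary transformation the solenoid performs, it leaves $\rho=\frac13+\frac{\mathcal P}{2}\Sigma$ with $\|\Sigma\|=1$. In particular $|\zeta(0)|\leq\mathcal P/2$. Collecting the errors,
\begin{equation}
\label{err}
\left|\zeta(t)-e^{i\kappa t/2}\zeta(0)\right|\leq(0.01+2\times0.038)\,\frac{\mathcal P}{2}\qquad\text{for }|\kappa|t\leq3.8~.
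\end{equation}

In axes along the momentum, the up-down asymmetry responds to $\langle I_y\rangle=\sqrt2\,{\rm Im}(\zeta_--\zeta_+)$ through $iT_{11}$, and to $\sqrt2\,{\rm Re}(\zeta_--\zeta_+)$ through $T_{21}$. Passing to these axes multiplies $\zeta_\pm$ by $e^{\pm i\phi}$. The normalized amplitude of the oscillation is therefore $\sqrt2\,|e^{-i\delta}\zeta_+^*+e^{i\delta}\zeta_-|/(\mathcal P\cos\delta)$. By Eq.~(\ref{err}), it differs by less than $0.1$ from
\begin{equation}
\label{r}
r(t)=\frac{\sqrt2}{\mathcal P\cos\delta}\left|e^{-i(\kappa t/2+\delta)}\,\zeta_+^*(0)+e^{i(\kappa t/2+\delta)}\,\zeta_-(0)\right|~.
\end{equation}
The measured $R$ cannot exceed the average of the single-particle amplitudes, because dephasing between particles only reduces it. No model of the ordinary decoherence is needed.

The two terms in Eq.~(\ref{r}) change their relative sign after a time $\pi/|\kappa|$. The parallelogram law gives
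\begin{equation}
r(0)^2+r(\pi/|\kappa|)^2=\frac{4\,|\zeta(0)|^2}{\mathcal P^2\cos^2\delta}\leq\frac{10}{9}~.
\end{equation}
By convexity, the beam averages obey the same inequality. Thus
\begin{equation}
R(\pi/|\kappa|)\leq\sqrt{10/9-0.85^2}+0.1<0.73~.
\end{equation}
This contradicts input (ii) unless $\pi/|\kappa|>60$~s. Hence $|\kappa|<0.053\,{\rm s}^{-1}$, however the solenoid acts.

\emph{Small splittings.} For such $\kappa$, the operator $H_{QG}-\kappa/2$ has norm below $0.027\,{\rm s}^{-1}$. During the $3$~s of the solenoid pulse, the evolution therefore differs from a rigid rotation by less than $0.08$ in norm. This changes $r$ by less than $0.17$. A rigid rotation gives $\zeta_-(0)=\zeta_+^*(0)$, and Eq.~(\ref{r}) becomes
\begin{equation}
\label{beat}
r(t)\propto|\cos(\kappa t/2+\delta)|~.
\end{equation}
This vanishes for all particles at a common time $t_0\leq(\pi+2|\delta|)/|\kappa|<3.8/|\kappa|$. Including both errors, $R(t_0)<0.27$. Input (iii) then requires $t_0>800$~s, so that
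\begin{equation}
\label{kbound}
|\kappa|<4.75\times10^{-3}\,{\rm s}^{-1}~.
\end{equation}

\subsection{Bounds on the GUP Parameters}

For $\beta_0=0$ or $\beta_0=\alpha_0^2$, the second term of Eq.~(\ref{kappanum}) is smaller than the first by a factor of order $\alpha K=4\times10^{-20}\,\alpha_0$. It is unimportant throughout the range $|\alpha_0|\leq10^{17}$ considered in Ref.~\cite{Fridman}. Eqs.~(\ref{me}), (\ref{kappanum}) and (\ref{kbound}) then give
\begin{equation}
|\alpha_0|<\frac{4.75\times10^{-3}}{159}<3\times10^{-5}~.
\end{equation}
For $\alpha_0=0$ they give
\begin{equation}
|\beta_0|<\frac{4.75\times10^{-3}}{4.9\times10^{-17}}<10^{14}~.
\end{equation}
This establishes Eq.~(\ref{main}). If both parameters are free, only the combination in Eq.~(\ref{kappanum}) is bounded, and a cancellation requires $\beta_0\sim10^{18}\alpha_0$.

Input (iii) rests on the published decay curve. If it is used only for the first $100$~s, over which the signal has been tracked without interruption \cite{Eversmann}, both bounds weaken by a factor of $8$.

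These bounds can be inserted in the prediction of Ref.~\cite{Fridman}. For ${}^{129}$Xe at $560$~K, that prediction is a fractional shift of magnitude $|1.0\times10^{-23}\,\alpha_0-1.2\times10^{-46}\,\beta_0|$. The whole-nucleus parameters which appear there are no larger than those of the nucleons, under the usual scaling with particle number \cite{BossoDas,AC}. The shift is then at most about $3\times10^{-28}$, compared with the projected precision of $10^{-15}$.

\section{Conclusion}
\label{sec:conc}

The GUP correction to the kinetic energy couples the motion of a nucleus to the anisotropy of its internal momentum distribution. The coupling vanishes for spin $1/2$, and splits the Larmor line for higher spins. For stored deuterons it would turn the in-plane vector polarization into tensor polarization, within a few hundredths of a second if $\alpha_0=1$. The polarization is observed to survive for about a thousand seconds.

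The resulting bounds are $|\alpha_0|<3\times10^{-5}$ and $|\beta_0|<10^{14}$. The first is more than twelve orders of magnitude below the projection $\alpha_0\sim10^8$ of Ref.~\cite{Fridman}, and uses existing data. The second improves on $\beta_0<10^{30}$ \cite{Gomes,Review} by sixteen orders, up to a convention-dependent factor of order one. It corresponds to $\sqrt{|\beta_0|}\,\ell_P<2\times10^{-28}$~m, where $\ell_P$ is the Planck length.

The bounds have three limitations. First, they apply to nucleons with the Hamiltonian of Eq.~(\ref{dH}). They do not cover models in which the interaction is also deformed so as to restore a relativity principle \cite{Galilei}, or in which a nucleus obeys the GUP while its nucleons do not. The matching to quarks has not been attempted.

Second, $J$ and $G_2$ depend on the short-distance deuteron wave function. Relativistic corrections, of expected relative size $(K/m)^2\approx0.27$, depend on how the GUP is extended and have not been computed. These effects could change the numbers by a factor of a few, whereas reopening the window $\alpha_0\sim10^8$ would need a suppression by twelve orders of magnitude. For the CMB frame, the ${}^{21}$Ne estimate of Eq.~(\ref{nebound}) reaches a similar level with a different nucleus and a speed of only $10^{-3}c$.

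Third, Eq.~(\ref{kbound}) is derived from published summaries and the stated assumptions on the apparatus, so it carries no formal confidence level. Conventional tensor interactions \cite{Tensor} are assumed not to cancel the GUP term. A fit of Eq.~(\ref{beat}) to the recorded asymmetries, or a measurement of the growth of tensor polarization, would sharpen the test.

\section*{Competing interests}

None are declared.

\section*{Data availability}

All experimental values are taken from the cited publications. No experiment, simulation or computer calculation was performed for this work.

\begin{thebibliography}{99}
\bibitem{ADV} A.~F.~Ali, S.~Das and E.~C.~Vagenas, Phys. Lett. B \textbf{678}, 497 (2009); Phys. Rev. D \textbf{84}, 044013 (2011).
\bibitem{Fridman} M.~Fridman, J.~Maldaner, G.~Porat and S.~Das, \emph{Test of Quantum Gravity in Optical Magnetometers}, arXiv:2505.06778.
\bibitem{BossoDas} P.~Bosso and S.~Das, \emph{Generalized Uncertainty Principle and Angular Momentum}, arXiv:1607.01083.
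\bibitem{Maldaner} J.~Maldaner, M.~Fridman, S.~Das and G.~Porat, arXiv:2402.17057.
\bibitem{Wang} Z.-W.~Wang, S.~Das and S.~L.~Braunstein, arXiv:2610.26892.
\bibitem{Review} P.~Bosso, G.~G.~Luciano, L.~Petruzziello and F.~Wagner, arXiv:2305.16193.
\bibitem{Gomes} A.~H.~Gomes, \emph{Constraining GUP Models Using Limits on SME Coefficients}, arXiv:2205.02044.
\bibitem{Bushev} P.~A.~Bushev \emph{et al.}, Phys. Rev. D \textbf{100}, 066020 (2019).
\bibitem{AC} G.~Amelino-Camelia, Phys. Rev. Lett. \textbf{111}, 101301 (2013).
\bibitem{Maccione} L.~Maccione, A.~M.~Taylor, D.~M.~Mattingly and S.~Liberati, JCAP \textbf{04} (2009) 022.
\bibitem{Galilei} P.~Bosso, G.~Fabiano, D.~Frattulillo and F.~Wagner, \emph{The fate of Galilean relativity in minimal-length theories}, arXiv:2307.12109.
\bibitem{KL} V.~A.~Kosteleck\'y and C.~D.~Lane, Phys. Rev. D \textbf{60}, 116010 (1999).
\bibitem{SUV} D.~Sudarsky, L.~Urrutia and H.~Vucetich, Phys. Rev. Lett. \textbf{89}, 231301 (2002).
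\bibitem{KV} V.~A.~Kosteleck\'y and A.~J.~Vargas, arXiv:1506.01706.
\bibitem{Vargas} A.~J.~Vargas, arXiv:2401.03272.
\bibitem{Nanda} A.~Nanda \emph{et al.}, arXiv:2507.07473.
\bibitem{Noordmans} J.~P.~Noordmans, J.~de~Vries and R.~G.~E.~Timmermans, arXiv:1602.00496.
\bibitem{Tensor} V.~G.~Baryshevsky, arXiv:hep-ph/0510158; A.~J.~Silenko, arXiv:0711.2390.
\bibitem{Smiciklas} M.~Smiciklas \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 171604 (2011), arXiv:1106.0738.
\bibitem{Eversmann} D.~Eversmann \emph{et al.} (JEDI), Phys. Rev. Lett. \textbf{115}, 094801 (2015), arXiv:1504.00635.
\bibitem{Guidoboni} G.~Guidoboni \emph{et al.} (JEDI), Phys. Rev. Lett. \textbf{117}, 054801 (2016).
\bibitem{Cooling} \emph{Influence of electron cooling on the polarization lifetime of a horizontally polarized storage ring beam}, arXiv:2002.06919.
\bibitem{Karanth} S.~Karanth \emph{et al.} (JEDI), arXiv:2208.07293.
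\bibitem{Planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A1 (2020).
\bibitem{Brown} B.~A.~Brown, G.~F.~Bertsch, L.~M.~Robledo, M.~V.~Romalis and V.~Zelevinsky, Phys. Rev. Lett. \textbf{119}, 192504 (2017).
\bibitem{Yamaguchi} Y.~Yamaguchi and Y.~Yamaguchi, Phys. Rev. \textbf{95}, 1635 (1954).
\end{thebibliography}

\end{document}
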